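\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\half}{\tfrac12}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}

\begin{document}

\begin{center}
{\Large\bf Late-Time Coherent Oscillations\\[4pt]
in Neutrino Gases of Arbitrary Density}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}

\begin{quote}
We obtain the exact late-time solution for a homogeneous, isotropic gas of
neutrinos and antineutrinos with a smooth energy spectrum and any number of
flavors. Away from critical parameter values, the gas is proved to converge
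to a quasiperiodic motion whose amplitudes, frequencies and phases are
constructed from the initial state. Coherence survives if and only if the
discriminant of the Lax matrix has a zero in the upper half-plane. For two
flavors, this establishes the heuristic relation of Raffelt and Tamborra and,
for the states considered, the few-spin conjecture of Yuzbashyan and
collaborators. A thermal electron-neutrino gas has one critical density for
two flavors and two for three flavors.
\end{quote}

\section{Introduction}

In a dense neutrino gas, forward scattering couples the flavor evolution of
each particle to that of all the others \cite{eom}. The coupling competes with
the dephasing caused by the spread of vacuum frequencies, and when it
prevails the gas oscillates collectively. Kosteleck\'y and Samuel \cite{ks}
gave analytical solutions for this self-maintained coherence with two
flavors. They found trigonometric motion for a pure neutrino gas and elliptic
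motion for a symmetric mixture of neutrinos and antineutrinos. Their
derivation assumes that the flavor vectors of different energies stay aligned,
as simulations indicate at high density. The two solutions were later
interpreted as synchronized precession \cite{prs} and as a flavor pendulum
\cite{hrsw,fr26}.

At finite density, alignment fails and the late-time state is harder to find.
Raffelt and Tamborra \cite{rt} proposed a relation for the surviving amplitude
and the threshold density of the pure two-flavor gas. It agrees with their
simulations, but it comes from assuming a final precession and making a sudden
approximation, which they describe as heuristic. Akhmedov and Mirizzi
\cite{am} argued instead that the length of the total flavor vector does not
tend to a constant. Recent work treats the stability of stationary
distributions and the threshold for two-Lorentzian spectra \cite{mmgd}.

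Another approach uses the integrability of the equations \cite{pbky,fr23},
which admit special solutions with few degrees of freedom \cite{raffelt}. The
two-flavor equations also describe a BCS superconductor. In that setting,
Yuzbashyan and collaborators \cite{yta,ydgf} predict the late-time order
parameter by matching the isolated complex roots of a conserved function to
those of a few-spin system. That the true solution approaches the matched one
is stated in \cite{ydgf} as a conjecture, and the matching leaves the phases
of the motion undetermined. A direct transcription of the root criterion to
spins with more than two levels has been found to fail \cite{perlin}. We know
of no proof of convergence, even for two flavors.

In this paper, we prove convergence for any number of flavors, without assuming
alignment, small mixing or any form for the final state. The limit is
constructed from the initial data, including its phases and the evolution
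operator as a function of energy. The general result is derived in Sec.~III.
It is then evaluated for the pure neutrino gas (Sec.~IV), the symmetric
neutrino-antineutrino gas (Sec.~V), and the three-flavor gas (Sec.~VI).

The method draws on two established ideas. One is the description of
finite-gap solutions by eigenvectors on a spectral curve \cite{finitegap}. The
other is the triangular factorization of oscillatory Riemann-Hilbert problems
\cite{rh}, which has also been used on Riemann surfaces \cite{kt}. In the
present problem the matrix to be factorized is positive. As a result, an $L^2$
estimate suffices and no contour has to be deformed.

We work in the mean-field approximation, in a homogeneous and isotropic gas
of fixed volume, with no collisions and no other leptons. Units are such that
$\hbar=c=1$.

\section{Background Material}

Consider $n$ flavors, and label each mode by $\om=1/2E$ for neutrinos and
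$\om=-1/2E$ for antineutrinos. Let the Hermitian matrix $\rho_\om(t)$ be
$\sqrt2G_F$ times the flavor density matrix per unit $\om$, with the usual
minus sign for antineutrinos. In the mass basis, the equations of motion are
\cite{eom,fr23}
\beq
 i\,\partial_t\rho_\om=[\om M+\rho,\rho_\om],\qquad
 \rho(t)=\int\rho_\om(t)\,d\om .
\label{eom}
\eeq
Here $M=\diag(M_1,\ldots,M_n)$ contains the squared masses, taken to be
distinct. We assume that $\rho_\om(0)$ is continuously differentiable in $\om$
and that
\beq
 \|\rho_\om(0)\|+\|\partial_\om\rho_\om(0)\|\le C/(1+\om^2).
\label{smooth}
\eeq
Thermal spectra satisfy this condition. The letter $C$ always denotes a
constant independent of $t$.

For complex $u$, define the evolution operator by
\beq
 i\,\partial_tU(u,t)=(uM+\rho(t))\,U(u,t),\qquad U(u,0)=I .
\eeq
It is entire in $u$ and unitary for real $u$, and
$\rho_\om(t)=U\rho_\om(0)U^\dagger$ with $U=U(\om,t)$. Picard iteration for
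$\rho(t)$ gives a unique solution for all times. The norms $\|\rho_\om\|$ and
the diagonal entries $\rho_{aa}$ are conserved, and $\rho(t)$ is uniformly
continuous. The collective oscillations reside in the off-diagonal entries of
$\rho$.

The Lax matrix \cite{yta,fr23} is
\beq
 L(u,t)=M+\int\frac{\rho_\om(t)}{u-\om}\,d\om,\qquad \im u>0 .
\eeq
Equation (\ref{eom}) gives $i\partial_tL=[uM+\rho,L]$, so that
$L(u,t)=UL(u,0)U^{-1}$. Since $\|\rho_\om\|$ is conserved,
\beq
 \|L(u,t)-M\|\le\frac{C}{\im u},\qquad
 \lim_{y\to\infty}iy\,(L(iy,t)-M)=\rho(t),
\label{unif}
\eeq
both uniformly in $t$. By (\ref{smooth}) and the Plemelj-Privalov theorem,
$L(u,0)$ extends to the real axis and is H\"older continuous with any exponent
below one. Moreover, $u(L(u,0)-M)\to\rho(0)$ as $u\to\infty$ in the closed
half-plane, because the difference is the Cauchy transform of
$\om\rho_\om(0)$.

The eigenvalues $\la_a(u)$ of $L$ are conserved, and so is the discriminant
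\beq
 D(u)=\prod_{a<b}(\la_a(u)-\la_b(u))^2 .
\eeq
We call the gas {\it noncritical} if $D$ has no real zero and its zeros in the
upper half-plane are simple. Since $D(\infty)\ne0$, these zeros are then finite
in number. Denote them by $u_1,\ldots,u_N$.

Three facts from Fourier analysis are needed. Let $H^2_\pm$ be the Hardy spaces
of the upper and lower half-planes, and let $P_\pm$ be the orthogonal
projections of $L^2(\mathbb R)$ onto them. Write $H^\infty$ for the bounded
analytic functions in the upper half-plane. The same symbols are used for
matrices.

{\it Fact 1} (matrix spectral factorization \cite{wm}). If $W(\om)$ is a
measurable Hermitian matrix with $C^{-1}I\le W\le CI$, then $W=A^\dagger A$
almost everywhere, with $A$ and $A^{-1}$ in $H^\infty$.

{\it Fact 2.} If $A^{\pm1}\in H^\infty$ and $A^\dagger A-I\in L^2$, then
$A-c\in H^2_+$ for a constant unitary matrix $c$. If $A^\dagger A=I$, then
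$A=c$.

To see this, note that $A'(u)=[A(u^*)^\dagger]^{-1}$ is bounded and analytic in
the lower half-plane, and that $f=A-A'$ lies in $L^2(\mathbb R)$. The function
$F=A-P_+f=A'+P_-f$ extends to both half-planes. The quotient
$(F(\om)-F(-i))/(\om+i)$ belongs to both $H^2_+$ and $H^2_-$, so $F$ is a
constant $c$. Letting $u\to\pm i\infty$ in $A$ and $A'$ gives
$c=(c^\dagger)^{-1}$.

{\it Fact 3.} Let $\phi$ be real and smooth with $\phi'>0$ on an open set, and
let $f\in L^2$ vanish outside that set. As $t\to+\infty$, the function
$fe^{it\phi}$ tends weakly to zero and $\|P_-(fe^{it\phi})\|_2\to0$. Both limits
are uniform for $f$ in a compact subset of $L^2$.

By density, it is enough to take $f$ smooth with compact support in the open
set. Integration by parts then gives
$|\int fe^{it\phi-ik\om}d\om|\le C/(t+|k|)$ for $k\le0$, which proves the second
limit. The first is the Riemann-Lebesgue lemma. Uniformity follows because the
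operators involved have norm at most one.

\section{The General Gas}

In this section, we determine the late-time behavior of an arbitrary
noncritical gas. The idea is to compare the eigenvectors of $L(u,t)$ with a set
of vectors that have the same branching but are orthonormal on the real axis.

Join the points $u_j$ to the real axis by disjoint straight cuts, and let $\Pi$
be the cut upper half-plane. It is simply connected. On $\Pi$ the eigenvalues
are single valued, and we label them by $\la_a(\infty)=M_a$. Put
$\Lambda=\diag(\la_a)$. Because $u_j$ is a simple zero of $D$, exactly two
eigenvalues, with labels $a_j$ and $b_j$, meet there. They behave as
$\la_0\pm c(u-u_j)^{1/2}+\cdots$ with $c\ne0$ and are interchanged across cut
$j$. Gluing $n$ copies of $\Pi$ in this way gives a compact bordered Riemann
surface $X$, possibly disconnected. Its boundary lies over
$\mathbb R\cup\{\infty\}$ and contains $n$ points $\infty_a$. We use the standard
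solvability of the Dirichlet problem on such a surface \cite{as}.

The frequencies of the motion are fixed by $X$ and $M$. Let $h$ be the harmonic
function on $X$ that vanishes on the boundary except at the points $\infty_a$,
near which $h-M_a\im u$ is bounded. It is a linear combination of Poisson
kernels. On sheet $a$, write $h=\im p_a$ with $p_a$ analytic in $\Pi$. Each $p_a$
is real on the real axis and continues through it by reflection. We fix its
additive constant by
\beq
 p_a(u)=M_au+\rho_{aa}+O(1/u),
\label{pinf}
\eeq
and we set $p=\diag(p_a)$ and
\beq
 \Omega_j=p_{b_j}(u_j)-p_{a_j}(u_j).
\label{freq}
\eeq
The $\Omega_j$ are real. Across cut $j$, the function $p_{b_j}$ continues into
$p_{a_j}+\Omega_j$, the function $p_{a_j}$ continues into $p_{b_j}-\Omega_j$, and
the others are unchanged. Hence $\sum_ap_a$ is entire and equals
${\rm tr}(uM+\rho)$.

For $a\ne b$, the difference $p_b'-p_a'$ is analytic in $\Pi$, continues through
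the real axis, and is nonzero at infinity. It therefore has finitely many real
zeros. At any other real $\om$, we say that $a$ {\it precedes} $b$ if
$p_a'(\om)<p_b'(\om)$.

The branching of the eigenvectors is described by one phase for each cut. Let
$J_j(\al_j)$ be the identity matrix with its $(a_j,b_j)$ block replaced by
\beq
 \begin{pmatrix}0&e^{i\al_j}\\ e^{-i\al_j}&0\end{pmatrix},
 \qquad\text{and let}\qquad
 B(u)=\prod_{j=1}^N\frac{u-u_j}{u-u_j^*}.
\eeq
A {\it frame with phases} $\al=(\al_1,\ldots,\al_N)$ is a bounded analytic matrix
$V$ on $\Pi$ that continues into $VJ_j(\al_j)$ across cut $j$ and satisfies
\beq
 (\det V)^2=B,\qquad \lim_{y\to\infty}V(iy)=I .
\eeq
A frame is {\it unitary} if its values on the real axis are unitary.

If $V$ and $V'$ are frames with the same phases, then $V'V^{-1}$ has no jumps
and is bounded by $C|B|^{-1/2}$. Its singularities at the $u_j$ are removable,
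so it lies in $H^\infty$, as does its inverse. By Fact 2, there is at most one
unitary frame with given phases. We denote it by $\Phi(u;\al)$.

We now build a frame from the initial data. Over the boundary of $X$, the
eigenvectors of $L(u,0)$ trace curves in projective space that are locally
H\"older continuous with an exponent $\beta>1/2$. Almost every unit row vector
$\xi$ annihilates none of them. Indeed, divide a compact piece of such a curve
into $k$ arcs of diameter $O(k^{-\beta})$. The excluded $\xi$ then have measure
$O(k^{1-2\beta})$, which tends to zero. Fix an allowed $\xi$, and let $\tilde v$
be the eigenvector with $\xi\tilde v=1$. It is meromorphic on $X$, has finitely
many poles, and is continuous at the boundary.

At a boundary point on sheet $a$, let $d$ be the distance from $\tilde v_a$ to
the span of the eigenvectors that precede it. The function $\log d$ is bounded
and piecewise continuous. Solve the Dirichlet problem with boundary values
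$-\log d$, and subtract the Green function of each pole of $\tilde v$, counted
with its order. The result is $\log|\delta|$ for an analytic function $\delta$
whose branches differ by constant phases. The eigenvector $v=\delta\tilde v$ is
analytic, and its length is bounded above and below.

Near $\infty_a$, the vector $\tilde v$ is the $a$th basis vector divided by
$\xi_a$, up to $O(1/|u|)$. Hence $-\log d=\log|\xi_a|+O(1/|\om|)$ there. The
Schwarz integral in the local variable $-1/u$ then converges at the origin, so
$\delta(iy)$ has a limit of modulus $|\xi_a|$. Let column $a$ of $V_0$ be the
branch of $v$ on sheet $a$, with its constant phase chosen so that
$V_0(iy)\to I$. Since $v$ is single valued near each point of $X$ above $u_j$,
the matrix $V_0$ continues into $V_0J_j(\al_j^0)$ across cut $j$, for some real
$\al_j^0$. These are the {\it initial phases}.

On the real axis, apply the Gram-Schmidt process to the columns of $V_0$ in
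order of precedence. The choice of $|\delta|$ gives
\beq
 V_0=OT,\qquad O^\dagger O=I,\qquad T_{aa}=1,
\label{gs}
\eeq
where $T_{ab}=0$ for $a\ne b$ unless $a$ precedes $b$. The inverse $T^{-1}$ has
the same triangular form. Both matrices are bounded and equal $I+O(1/|\om|)$.

It remains to check the determinant. Near $u_j$, use the coordinate
$s=(u-u_j)^{1/2}$ and differentiate $(L-\la)v=0$ at $s=0$. This gives
$(L-\la_0)\,dv/ds=cv\ne0$. Thus $dv/ds$ is a generalized eigenvector, independent
of all the columns of $V_0(u_j)$, and $\det V_0$ has a simple zero in $s$. It
follows that $(\det V_0)^2/B$ and its reciprocal lie in $H^\infty$. By
(\ref{gs}), this function has unit modulus on the real axis, so it equals $1$.
Hence $V_0$ is a frame.

The time evolution of the frame is simple. Define
\beq
 V_t=U(u,t)\,V_0(u)\,e^{itp(u)},\qquad \al(t)=\al^0+\Omega t .
\label{Vt}
\eeq
Then $L(u,t)=V_t\Lambda V_t^{-1}$, and we claim that $V_t$ is a frame with phases
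$\al(t)$. The jumps follow from those of $p$. The determinant is unchanged
because $\sum_ap_a={\rm tr}(uM+\rho)$. For fixed $t$, each factor in (\ref{Vt})
is bounded in any strip $0<\im u\le y_0$. For $y=\im u$ large, let $\psi$ be
column $a$ of $V_t$. It is an eigenvector of $L(u,t)$, so (\ref{unif}) gives
$\psi_b/\psi_a=O(1/y)$ for $b\ne a$. Together with (\ref{pinf}), this yields
\beq
 i\,\partial_t\log\psi_a
 =M_au+\rho_{aa}-p_a+\sum_{b\ne a}\rho_{ab}\frac{\psi_b}{\psi_a}=O(1/y).
\label{large}
\eeq
Therefore $V_t$ is bounded and $V_t(iy)\to I$, which proves the claim.

On the real axis, (\ref{gs}) and (\ref{Vt}) give
\beq
 V_t=UOe^{itp}\,T_t,\qquad T_t=e^{-itp}Te^{itp}.
\label{Tt}
\eeq
The singular values of $V_t$ are thus independent of $t$, and
$V_tV_t^\dagger-I\in L^2$. Use Facts 1 and 2 to write
$(V_tV_t^\dagger)^{-1}=A_t^\dagger A_t$ with
\beq
 A_t^{\pm1}-I\in H^2_+,\qquad \|A_t^{\pm1}(u)\|\le C .
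\label{At}
\eeq
The bound holds on the real axis, and hence everywhere by the maximum
principle. The determinant of $A_t$ has unit modulus on the real axis and so
equals $1$. It follows that $A_tV_t$ is a unitary frame:
\beq
 \Phi_t\equiv\Phi(u;\al(t))=A_tV_t .
\eeq

We also need $\Phi$ to depend continuously on the phases. The norm of a unitary
frame is single valued, bounded and subharmonic, so $\|\Phi\|\le1$ and
$\|\Phi^{-1}\|\le C|B|^{-1/2}$. The formula $\Phi(u)=[\Phi(u^*)^\dagger]^{-1}$
continues $\Phi$ through the real axis and to a neighborhood of infinity, with
bounds independent of $\al$. At the foot of a cut, this applies to each
one-sided branch. By Montel's theorem, any sequence of unitary frames has a
subsequence converging to a unitary frame, uniformly on the real axis and near
infinity. Uniqueness then shows that $\Phi(u;\al)$ exists and is continuous in
$\al$, in this uniform sense, on the closure $\mathbb T$ of the line $\al(t)$ in
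the $N$-torus. In particular, the coefficient $\Phi^{(1)}$ in
\beq
 \Phi(u;\al)=I+\Phi^{(1)}(\al)/u+O(1/u^2)
\eeq
is continuous, and the remainder is uniform in $\al$.

The central estimate is now short. On the real axis, introduce
\beq
 Y_t=UOe^{itp}\Phi_t^\dagger,\qquad
 w_\pm=\Phi_t\,(T_t^{\pm1}-I)\,\Phi_t^\dagger .
\eeq
The matrix $Y_t$ is unitary, and (\ref{Tt}) reads $A_t^{-1}=Y_t(I+w_+)$. Since
$I+w_-$ is the inverse of $I+w_+$, we have the two representations
\beq
 Y_t=A_t^{-1}(I+w_-),\qquad Y_t^\dagger=(I+w_+)A_t .
\label{two}
\eeq
Each entry of $w_\pm$ is a finite sum of terms $fe^{it(p_b-p_a)}$. Here $f$
vanishes unless $p_b'>p_a'$, and it ranges over a compact subset of $L^2$
because $\Phi$ is continuous on $\mathbb T$. By Fact 3, $w_\pm$ tends weakly to
zero and $\|P_-w_\pm\|_2\to0$. Multiplication by $A_t^{\pm1}$ preserves $H^2_+$,
so (\ref{At}) and (\ref{two}) imply
\beq
\begin{aligned}
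 \|P_-(Y_t-I)\|_2&=\|P_-(A_t^{-1}P_-w_-)\|_2\le C\|P_-w_-\|_2,\\
 \|P_+(Y_t-I)\|_2&=\|P_-(Y_t^\dagger-I)\|_2\le C\|P_-w_+\|_2 .
\end{aligned}
\eeq
Hence $\|Y_t-I\|_2\to0$.

Consequently, $A_t^{-1}-I=(Y_t-I)(I+w_+)+w_+$ tends weakly to zero in $H^2_+$.
Cauchy's formula gives $A_t(u)\to I$ at each point of the upper half-plane. For
each $u$ in $\Pi$, therefore,
\beq
 V_t-\Phi_t\to0,\qquad L(u,t)-\Phi_t\Lambda\Phi_t^{-1}\to0 .
\label{inner}
\eeq
As $y\to\infty$, the matrix $iy(\Phi\Lambda\Phi^{-1}-M)$ at $u=iy$ tends to
\beq
 \rho^\infty(\al)=\diag(\rho_{aa})+[\Phi^{(1)}(\al),M],
\label{rhoinf}
\eeq
uniformly in $\al$. The limit in (\ref{unif}) is uniform in $t$, so the limits in
$y$ and $t$ can be interchanged.

We have proved the main result. {\it For every noncritical gas satisfying
(\ref{smooth}), as $t\to+\infty$,}
\beq
 \rho(t)-\rho^\infty(\al^0+\Omega t)\to0,
\label{main}
\eeq
\beq
 \int\big\|U(\om,t)-\Phi(\om;\al^0+\Omega t)\,e^{-itp(\om)}\,O(\om)^\dagger
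 \big\|^2d\om\to0 .
\label{mainU}
\eeq
The limit is quasiperiodic with the $N$ frequencies (\ref{freq}), and all its
ingredients are determined by the state at $t=0$.

Equation (\ref{mainU}) also gives the final energy distribution. The Plemelj
formula says that $\rho_\om(0)=(L^\dagger-L)/2\pi i$ at $u=\om$. The matrix
$O^\dagger LO=T\Lambda T^{-1}$ is triangular with diagonal $\Lambda$, so
$O^\dagger\rho_\om(0)O$ has diagonal $-\im\Lambda/\pi$. Its off-diagonal entries
acquire the phases $e^{it(p_b-p_a)}$ and average to zero. For any bounded
measurable weight $f$, we obtain
\beq
 \int f(\om)\Big[\rho_\om(t)
 +\frac1\pi\,\Phi_t\,(\im\Lambda)\,\Phi_t^\dagger\Big]d\om\to0 .
\label{spectrum}
\eeq

The limit itself obeys an equation of motion. Given $\al$ in $\mathbb T$, choose
$t_k\to\infty$ with $\al(t_k)\to\al$. Pass to the limit in the integral form of
the equation for $V_{t_k+s}e^{-isp}$, using (\ref{inner}) and (\ref{main}). For
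all real $s$, this gives
\beq
 i\,\partial_s\Psi=\big(uM+\rho^\infty(\al+\Omega s)\big)\Psi,\qquad
 \Psi=\Phi(u;\al+\Omega s)\,e^{-isp}.
\label{limeq}
\eeq

A sharp criterion follows: {\it the off-diagonal part of $\rho(t)$ tends to zero
if and only if $N=0$.} If $N=0$, then $\Phi=I$ and $\rho^\infty$ is diagonal.
Conversely, suppose the off-diagonal part tends to zero. Then $\rho^\infty$ is
diagonal on all of $\mathbb T$. By (\ref{limeq}), $|\Phi_{ab}(iy;\al+\Omega s)|$
is proportional to $\exp[s(M_ay-\im p_b)]$. For $a\ne b$ and large $y$ the
exponent is nonzero, so the bound $\|\Phi\|\le1$ forces $\Phi_{ab}=0$. A diagonal
frame cannot have a jump $J_j$, and hence $N=0$.

\section{The Pure Neutrino Gas}

In this section, we evaluate the solution for two flavors and a gas that
initially contains only electron neutrinos. It is convenient to rescale so that
$\om=\Delta/2E$ and $M=\diag(-\half,\half)$, where $\Delta>0$ is the difference of
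squared masses. With mixing angle $0<\theta<\pi/2$, which covers both mass
orderings, the initial state is
\beq
 \rho_\om(0)=\mu\,g(\om)\,ee^\dagger,\qquad
 e=(\cos\theta,\sin\theta)^T,\qquad \mu=\sqrt2G_Fn_\nu ,
\label{pure}
\eeq
where $n_\nu$ is the neutrino density and $\int g\,d\om=1$. Then
\beq
 L(u,0)=M+z\,ee^\dagger,\qquad z=\mu G(u),\qquad
 G(u)=\int\frac{g(\om)\,d\om}{u-\om},
\eeq
and $D=(z-e^{2i\theta})(z-e^{-2i\theta})$. For $g\ge0$ we have $\im z\le0$, so the
zeros of $D$ are the roots of
\beq
 \mu\,G(u)=e^{-2i\theta}.
\label{root}
\eeq
Up to the convention $\theta\to\pi/2-\theta$, this is the relation proposed in
\cite{rt}.

If $g$ is unimodal, then $G$ is univalent, and there is at most one root in the
upper half-plane, which is simple. This property is known \cite{fhs}, and the
argument is brief. With $\om_0$ the mode, integration by parts gives
$(u-\om_0)G'=\int(\om-\om_0)g'(\om)\,d\om/(u-\om)$, whose imaginary part is
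positive. As a function of $\log(u-\om_0)$, which ranges over a convex strip,
$G$ therefore has a derivative lying in a half-plane and is injective.

More can be said if $g$ vanishes for $\om\le0$ and $\log g$ is a strictly concave
function of $\log\om$ for $\om>0$. Such a spectrum is unimodal. The thermal
spectrum
\beq
 g(\om)\propto\frac{\om^{-4}}{\exp(\om_T/\om-\eta)+1}
\label{thermal}
\eeq
has this property for any temperature scale $\om_T>0$ and degeneracy $\eta$,
since $\log(1+\exp(e^x-\eta))$ is strictly convex in $x$. For $\om>0$, we have
$\im G(\om)=-\pi g(\om)$ and
\beq
 \frac{\re G(\om)}{g(\om)}={\rm P}\!\!\int_0^\infty
 \frac{g(r\om)}{g(\om)}\,\frac{dr}{1-r}.
\label{ratio}
\eeq
By concavity, $g(r\om)/g(\om)$ increases with $\om$ for $r<1$ and decreases for
$r>1$. The ratio (\ref{ratio}) is therefore strictly increasing. It runs from
$-\infty$ to $+\infty$, because $G(0)<0$ and $G\sim1/\om$ at large $\om$. For
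$\om\le0$, the function $G$ is real. Hence (\ref{root}) has a real root for
exactly one value of $\mu$, given by
\beq
 \re G(\om_c)=\pi g(\om_c)\cot2\theta,\qquad
 \mu_c(\theta)=\frac{\sin2\theta}{\pi g(\om_c)} .
\label{muc}
\eeq
By the argument principle, $N$ is constant on each side of $\mu_c$. It is zero
for small $\mu$, since $G$ is bounded. For large $\mu$ there is a root, by
Hurwitz's theorem and the limit $\mu G(\mu u)\to1/u$. Thus $N=0$ for $\mu<\mu_c$
and $N=1$ for $\mu>\mu_c$.

Suppose that $N=1$, and write $u_1=\om_r+i\gamma$. For any number of flavors, the
unitary frame is
\beq
 \Phi=\half(I+J_1)+\half B^{1/2}(I-J_1),
\eeq
as can be checked directly from $J_1^2=I$ and $J_1^\dagger=J_1$. Since
$B^{1/2}=1-i\gamma/u+\cdots$, Eq.~(\ref{rhoinf}) gives
\beq
 \rho^\infty_{ab}=\tfrac{i}{2}\,\gamma\,(M_b-M_a)\,e^{i\al},\qquad
 (a,b)=(a_1,b_1).
\label{one}
\eeq
In the present case $(a,b)=(1,2)$. Take the cut to be vertical, and let
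$R=[(u-\om_r)^2+\gamma^2]^{1/2}$ with $R\sim u$, so that $R$ has the sign of
$\om-\om_r$ on the real axis. Then
\beq
 p_1=\rho_{11}-\half(R+\om_r),\qquad p_2=\rho_{22}+\half(R+\om_r),\qquad
 \Omega=\om_r-\mu\cos2\theta ,
\eeq
and $1$ precedes $2$ everywhere.

The initial phase can be reduced to a quadrature. An eigenvector of $L(u,0)$ is
$\chi(\la)=((\la-\half)\cos\theta,(\la+\half)\sin\theta)^T$. Write the columns of
$V_0$ as $-\delta_1\chi(\la_1)/\cos\theta$ and $\delta_2\chi(\la_2)/\sin\theta$, and
let $\ell=\log(\delta_2/\delta_1)$ with $\ell(i\infty)=0$. On the real axis, the
first column and the determinant both have unit modulus. Hence
\beq
 \re\ell=\log\frac{|\la_1-\half|^2+\tan^2\theta\,|\la_1+\half|^2}{|\la_2-\la_1|},
 \qquad \la_{1,2}=\half\big(z\mp\sqrt D\big),
\eeq
with $\sqrt D\to1$ at infinity in $\Pi$. The jump condition shows that
$e^{\ell(u_1)}=-e^{i\al^0}\tan\theta$ and that $\ell-\ell(u_1)$ changes sign across
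the cut. Therefore $f=(\ell-\ell(u_1))/R$ is analytic in the whole upper
half-plane. It lies in $H^2_+$ because $\re\ell$ is bounded, and so
\beq
 f(u)=\frac1{\pi i}\int\frac{\re f(\om)}{\om-u}\,d\om .
\eeq
Put $u=\om_r+iy$, multiply by $iy$, and let $y\to\infty$. The left side tends to
$-\ell(u_1)$. On the right, the constant $\re\ell(u_1)$ contributes a real
quantity, since $R$ is odd about $\om_r$. The imaginary part gives
\beq
 e^{i\al^0}=-e^{i\varphi},\qquad
 \varphi=-\frac1\pi\int\frac{\re\ell(\om)}{R(\om)}\,d\om .
\label{phase}
\eeq
The integral converges absolutely, as $\re\ell=O(1/|\om|)$.

The critical density is not covered by Sec.~III, but it can be treated by the
trace inequality of Zakharov-Shabat theory \cite{ft}. At $\mu=\mu_c$ there is no
root in the open half-plane, since such a root would persist at slightly lower
density. Thus $\la_1$ is analytic there. It never equals $\half$, because
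$\det(L-\half I)=-z\sin^2\theta$ is nonzero at finite $u$. Its eigenvector is
$(1,m)^T$, where $m=\tan\theta\,(\la_1+\half)/(\la_1-\half)$ is bounded and is
$O(1/|u|)$. Let
\beq
 \psi=e^{it(M_1u+\rho_{11})}\,U(u,t)\,(1,m)^T .
\eeq
The argument leading to (\ref{large}) shows that $\psi\in H^\infty$. On the real
axis, $|\psi|^2=1+|m|^2$. At $u=iy$, Eq.~(\ref{unif}) gives
$\psi_2/\psi_1=-\rho_{21}/iy+o(1/y)$, so that
$y\,\partial_t\log\psi_1\to|\rho_{12}|^2$ uniformly in $t$. Bounding
$\log|\psi_1(iy)|$ by its Poisson integral, we find
\beq
 \int_0^t|\rho_{12}|^2dt'=\lim_{y\to\infty}y\log|\psi_1(iy,t)|
 \le\frac1{2\pi}\int\log(1+|m|^2)\,d\om<\infty .
\label{trace}
\eeq
Since $\rho$ is uniformly continuous, $\rho_{12}\to0$.

This completes the solution for the thermal gas at every density. The fraction
of electron neutrinos is
\beq
 \frac{e^\dagger\rho(t)\,e}{\mu}=1-\half\sin^22\theta
 +\frac{\gamma}{2\mu}\,\sin2\theta\,\sin(\Omega t+\varphi)+o(1)
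\label{fraction}
\eeq
for $\mu>\mu_c$, and the oscillating term is absent for $\mu\le\mu_c$.

At high density, $u_1=\mu e^{2i\theta}+\langle\om\rangle+o(1)$, where
$\langle\om\rangle=\int\om g\,d\om$. Then $\gamma/\mu\to\sin2\theta$ and
$\Omega\to\langle\om\rangle$, which are the amplitude and frequency of \cite{ks}.
The criterion $\mu>\langle\om\rangle$ given there is replaced by (\ref{muc}). The
difference can be large. If $g\sim g_4\om^{-4}$ at large $\om$, as in
(\ref{thermal}), then $\mu_c\sim(\pi g_4/2\theta)^{1/3}$ as $\theta\to0$.

For any unimodal spectrum obeying (\ref{smooth}), including the Gaussian, $N$ is
at most one. Hence $|\rho_{12}|$ converges at every noncritical density. The
persistent oscillation of the length of the flavor vector inferred in \cite{am}
therefore does not occur for such a spectrum, although the individual modes
never stop moving.

\section{The Neutrino-Antineutrino System}

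In this section, we add antineutrinos, keeping two flavors. Up to a multiple of
the identity, any initial mixture of the four flavor eigenstates has the form
(\ref{pure}) with a weight $g$ that may change sign. Such a gas is critical only
if $e^{\pm2i\theta}/\mu$ is a boundary value or a critical value of $G$. The
boundary values form a curve of zero area, by the H\"older bound, and the
critical values are countable. Thus (\ref{main}) holds for almost every $\mu$ and
$\theta$.

For two flavors, the limit has a simple algebraic description. Define
\beq
 {\cal L}=R\,\Phi_tM\Phi_t^{-1},\qquad
 R^2=\prod_{j=1}^N(u-u_j)(u-u_j^*),\qquad R\sim u^N .
\eeq
Across each cut, $R$ changes sign and $J_jMJ_j=-M$, so $\cal L$ has no jumps. It is
bounded at the $u_j$ and Hermitian on the real axis. By reflection, it is a
polynomial in $u$ of degree $N$. From its definition and (\ref{limeq}),
\beq
 {\cal L}^2=\tfrac14R^2I,\qquad
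 i\,\partial_t{\cal L}=[uM+\rho^\infty,{\cal L}].
\label{few}
\eeq
These are the Lax equations of the reduced system whose spectral polynomial has
the roots $u_j$ and $u_j^*$. Equation (\ref{main}) therefore proves the few-spin
conjecture of \cite{yta,ydgf} for noncritical states obeying (\ref{smooth}).

Now take equal densities $n_\nu$ of electron neutrinos and antineutrinos, each
with the thermal spectrum (\ref{thermal}). The weight is $g(\om)-g(-\om)$, and
\beq
 z=\mu\,\tilde G(u^2),\qquad
 \tilde G(w)=\int_0^\infty\frac{g(\sqrt s)\,ds}{w-s}.
\eeq
The function $g(\sqrt s)$ again satisfies (\ref{smooth}) and the concavity
condition, and its normalization plays no role in the threshold argument.
Applying that argument in the variable $w=u^2$ gives a single critical density,
\beq
 \re\tilde G(\om_c^2)=\pi g(\om_c)\cot2\theta,\qquad
 \tilde\mu_c=\frac{\sin2\theta}{\pi g(\om_c)} .
\label{muc2}
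\eeq
For $\mu<\tilde\mu_c$ we have $N=0$, so $\rho_{12}\to0$. The same conclusion holds
at $\mu=\tilde\mu_c$ by (\ref{trace}). For $\mu>\tilde\mu_c$, the equation
$\mu\tilde G(u^2)=e^{-2i\theta}$ has one root $u_1=\om_r+i\gamma$ in the first
quadrant. The only other zero of $D$ is $u_2=-u_1^*$, so $N=2$ and
\beq
 R^2=u^4-2(\om_r^2-\gamma^2)u^2+(\om_r^2+\gamma^2)^2 .
\eeq

The equations of motion and the initial state are invariant under
$\rho_\om\to-\rho_{-\om}^*$. Hence $\rho$ is purely imaginary, with zero diagonal.
The same is true of $\rho^\infty$, because $\al(t)$ returns arbitrarily close to
every point of $\mathbb T$. Write $\rho^\infty_{12}=ix(t)$. Expansion at large $u$
gives ${\cal L}=u^2M+u\rho^\infty+Q$, with $Q$ Hermitian and traceless. The second
equation in (\ref{few}) becomes
\beq
 Q_{12}=\dot x,\qquad \ddot x=2Q_{22}\,x ,
\eeq
while the first gives
\beq
 Q_{22}+x^2=\half(\gamma^2-\om_r^2),\qquad
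 Q_{22}^2+\dot x^2=\tfrac14(\om_r^2+\gamma^2)^2 .
\eeq
Eliminating $Q_{22}$, we find
\beq
 \dot x^2=(\gamma^2-x^2)(\om_r^2+x^2),\qquad
 \ddot x=(\gamma^2-\om_r^2-2x^2)\,x .
\eeq
The second relation excludes the constant solutions $x=\pm\gamma$. Therefore
\beq
 \rho_{12}(t)=i\gamma\;{\rm cn}\big(|u_1|(t-t_0),\,k\big)+o(1),\qquad
 k=\gamma/|u_1| ,
\label{cn}
\eeq
where cn is the Jacobi elliptic function of modulus $k$ and $t_0$ is fixed by
$\al^0$. The flavor content of the neutrinos alone follows from
(\ref{spectrum}), by taking $f=1$ for $\om>0$ and $f=0$ otherwise and using
$\Phi_tM\Phi_t^\dagger={\cal L}/R$.

To compare with \cite{ks}, formally place all the neutrinos at one frequency
$\om_0$. Then $u_1^2=\om_0^2+2\mu\om_0e^{2i\theta}$. In the notation of that paper,
$|u_1|^2=\mu\om_0x_0$ and $k^2=x_+/x_0$, which reproduces the argument and modulus
of the elliptic functions found there. Equation (\ref{cn}) shows that elliptic
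motion is the exact late-time behavior of the thermal gas at every density above
$\tilde\mu_c$, even when the flavor vectors are far from aligned.

\section{The Three-Flavor Gas}

In this section, we return to the pure electron-neutrino gas and allow three
flavors. Let $\om=1/2E$ and $M_a=m_a^2$. The initial state is (\ref{pure}) with the
spectrum (\ref{thermal}), where the components $e_a$ of the unit vector $e$ are
the moduli of the mixing-matrix elements in the electron row. We take them to be
nonzero.

The eigenvalues of $M+z\,ee^\dagger$ satisfy
\beq
 \frac1z=\sum_{a=1}^3\frac{e_a^2}{\la-M_a}.
\label{secular}
\eeq
They are distinct for real $z$, by interlacing. At large $z$, one grows like $z$
and the other two have distinct limits. The discriminant is therefore a real
quartic in $z$ with no real roots. Write its two roots in the lower half-plane as
$z_k=|z_k|e^{-2i\vartheta_k}$, with $0<\vartheta_k<\pi/2$. We assume $z_1\ne z_2$.
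This holds for strongly hierarchical mass splittings, since the two roots are
then of the order of the small and large splittings.

The zeros of $D$ solve $\mu G(u)=z_k$. By Sec.~IV, there are two critical
densities,
\beq
 \mu_k=|z_k|\,\mu_c(\vartheta_k),\qquad k=1,2,
\label{muk}
\eeq
where $\mu_c$ is the function (\ref{muc}). At any other density the gas is
noncritical, and $N$ is the number of the $\mu_k$ that lie below $\mu$.

Below both thresholds, all coherence is lost. Between them $N=1$, and
(\ref{one}) applies. The two mass states whose eigenvalues meet at $u_1$ remain
coherent, with
\beq
 |\rho_{ab}(t)|\to\half|M_a-M_b|\im u_1 ,
\eeq
while the third state decoheres from both.

Above both thresholds, $N=2$. Equation (\ref{secular}) defines a connected
three-sheeted cover of the lower half $z$-plane by the lower half $\la$-plane,
branched only over $z_1$ and $z_2$. The univalent function $\mu G$ maps the upper
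half-plane onto a simply connected subdomain containing both points. The cover
$X$ has the same monodromy and so is connected. Its two cuts therefore join
different pairs of sheets, and its Euler characteristic is $3-2=1$. Thus $X$ is a
disk.

Map $X$ conformally onto the upper or lower half of a $\zeta$-plane, sending each
$\infty_a$ to $\zeta=M_a$. By reflection, $u$ is a real rational function,
\beq
 u(\zeta)=r_0+\sum_{a=1}^3\frac{r_a}{\zeta-M_a},
\label{rational}
\eeq
in which $r_1,r_2,r_3$ are nonzero and have a common sign. Its critical values are
$u_1$, $u_2$ and their conjugates. This gives four real algebraic conditions on
the four coefficients, and the relevant solution is the one whose sheets are
joined like those of $X$.

Consider the vector with components
\beq
 \chi_a(\zeta)=\frac{|r_a|^{1/2}}{q(\zeta)}\prod_{b\ne a}(\zeta-M_b).
\eeq
Here $q$ is a quadratic with both zeros in the opposite half-plane, chosen so that
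$\chi$ has unit length for real $\zeta$. If $\zeta\ne\zeta'$ are real and
$u(\zeta)=u(\zeta')$, then $\sum_ar_a/[(\zeta-M_a)(\zeta'-M_a)]=0$, so
$\chi(\zeta)$ and $\chi(\zeta')$ are orthogonal. Form the matrix whose columns are
the values of $\chi$ on the three sheets, and adjust their constant phases so that
it tends to $I$ at infinity. Its determinant is proportional to the Vandermonde
determinant of the three values of $\zeta$, with a nonvanishing factor. The square
of the determinant thus has simple zeros at $u_1$ and $u_2$ only, and it equals
$B$. The matrix is therefore a unitary frame.

Because the cuts join different pairs of sheets, conjugation by constant diagonal
unitary matrices changes $\al_1$ and $\al_2$ independently and produces every other
unitary frame. On sheet $b$, we have $\zeta=M_b+r_b/u+\cdots$, which gives
$|\Phi^{(1)}_{ab}|=(r_ar_b)^{1/2}/|M_a-M_b|$. We conclude that
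\beq
 |\rho_{ab}(t)|\to(r_ar_b)^{1/2}>0\qquad\text{for all }a\ne b .
\label{three}
\eeq
The limiting motion is a rigid precession $e^{-iKt}\rho^\infty(\al^0)e^{iKt}$, where
$K$ is real and diagonal with $K_{b_j}-K_{a_j}=\Omega_j$. All three mass states
remain coherent.

\section{Summary}

We have derived the late-time solution of the mean-field equations for a
homogeneous, isotropic neutrino gas with a smooth spectrum and any number of
flavors. For a noncritical gas, it is given by Eqs.~(\ref{main}) and
(\ref{mainU}), and the final energy distribution is given by (\ref{spectrum}).
Each zero of the discriminant in the upper half-plane contributes one collective
frequency, and coherence is lost precisely when there is no such zero.

For thermal spectra and two flavors, the solution covers every density. The pure
gas obeys (\ref{fraction}), with the threshold (\ref{muc}) and the phase
(\ref{phase}). The symmetric neutrino-antineutrino gas obeys (\ref{cn}), with the
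threshold (\ref{muc2}). With three flavors, coherence sets in at the two
densities (\ref{muk}), first for one pair of mass states and then for all three.

The proof gives no rate of convergence. It does not cover spectra with sharp
edges, or critical gases other than the two-flavor thermal cases treated above.
Anisotropy, inhomogeneity and cosmological expansion lie outside the model.

\end{document}
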